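# Virtual Jeffrey–Kirwan localisation by pushing forward to projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontani and Thomas proved a Jeffrey–Kirwan formula for virtual cycles on GIT quotients of projective-over-affine Deligne–Mumford stacks. We give a short proof under the same hypotheses. We show that the formula holds for every equivariant Borel–Moore class. In that generality it is compatible with proper pushforward, so for a torus it suffices to check it on coordinate subspaces of a projective space, where it is a telescoping sum. The passage to a reductive group is the Poincaré–Hopf theorem on $G/T$. The $K$-theoretic formula follows by Riemann–Roch.

## 1. Introduction

**Previous results.** The Jeffrey–Kirwan formula [JK] expresses integrals over a symplectic quotient as residues of integrals over torus fixed loci. In the smooth case there are other proofs by wall crossing [GK], cobordism [GGK] and symplectic cuts [Le, JKo]. Martin [Mar] reduced the nonabelian case to the abelian one. Maddock [Mad] extended this reduction to Chow classes on singular projective varieties; see also [Z].

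Ontani and Thomas [OnT] proved the formula for virtual cycles, of both Behrend–Fantechi and Oh–Thomas type, on possibly noncompact Deligne–Mumford stacks. Theirs is the only proof we know in this generality. It constructs a higher rank algebraic cut, equips the cut with a virtual structure, and classifies its fixed loci by stratifying the moment polyhedron. It then shows that the fixed loci created by cutting contribute zero. It also relies on a residue lemma of [JKo] and on the Martin–Maddock theorem.

**What is new.** We prove the formula for arbitrary equivariant homology classes (Theorem 2), using none of those ingredients and no earlier form of Jeffrey–Kirwan localisation. The proof occupies §§3–6 and involves no obstruction theories. Both virtual formulas of [OnT] are special cases (Theorem 1). In §7 we obtain their $K$-theoretic residue formula too, under the weaker noncompactness hypothesis of the cohomological theorem. We do not discuss the variants in [OnT, §12] involving constant terms or noncompact quotients.

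**Borrowed ideas.** Localising on a singular space by pushing forward to a smooth one is due to Edidin and Graham [EG2]. Proposition 4 is a toric case of the classical formula. Its proof is modelled on [BV, SV] and ends with the Lawrence–Varchenko decomposition of a simplex [La]. The section used in §6 is Martin's off-diagonal moment map. Writing it as a gradient removes any need for smoothness or transversality.

## 2. Statements

### Setting

We work over $\mathbb C$, with rational coefficients. Let $G$ be a reductive group with maximal torus $T$ of rank $r\ge1$, and let $W=N_G(T)/T$. Put $S=\operatorname{Sym}\mathfrak t^\vee_{\mathbb Q}=H_T^*(\mathrm{pt})$. Let $e=e^T(\mathfrak g/\mathfrak t)\in S$ be the product of the roots.

Let $G$ act on a separated Deligne–Mumford stack $X$ of finite type whose coarse space $Y$ is projective over an affine scheme of finite type. Let $L$ be a linearised ample line bundle. For $H=T$ or $G$, write $X/\!/H=[X^{ss}_H/H]$. The letter $F$ denotes a connected component of $X^T$, and $\mu(F)\in\mathfrak t^\vee_{\mathbb Q}$ is the weight of $L|_F$.

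Fix a nonzero $\eta\in\mathfrak t_{\mathbb Q}$, rescaled to be a one-parameter subgroup. The *height* of a weight $\psi$, or of an eigenvector of weight $\psi$, is $\langle\psi,\eta\rangle$. Let $Y^+\subset Y$ be the closure of the locus where some eigensection of height $\ge0$ of a positive power of $L$ is nonzero. We assume:

* **(H1)** Every $T$-semistable point is $T$-stable.
* **(H2)** The limit $\lim_{t\to0}\eta(t)y$ exists for all $y\in Y^+$, and the $\eta$-fixed locus of $Y^+$ is projective.

Condition (H2) is the *weak $\eta$-semiprojectivity* of [OnT]. We will see in §3 that $X/\!/T$ and $X/\!/G$ are proper Deligne–Mumford stacks, as is every $F$ with $\langle\mu(F),\eta\rangle\ge0$.

### The residue

Let $\Gamma\subset\mathfrak t^\vee_{\mathbb Q}\setminus0$ be finite. Call $\eta$ *$\Gamma$-generic* if no element of $\Gamma$ vanishes on it. Call $\xi\in\mathfrak t^\vee_{\mathbb Q}$ *$\Gamma$-generic* if it lies in no proper subspace spanned by elements of $\Gamma$. For such $\eta$ and $\xi$ there is a unique linear functional $\mathrm{JK}^\eta_\xi$ on $S[\Gamma^{-1}]$ with the following two properties [BV].

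* **(R1)** It kills homogeneous elements of degree $\ne-r$. It also kills $q/\gamma_1\cdots\gamma_k$ if $q\in S$ and the $\gamma_i\in\Gamma$ do not span $\mathfrak t^\vee_{\mathbb Q}$.
* **(R2)** Let $\gamma_1,\dots,\gamma_r\in\pm\Gamma$ be a basis with all $\langle\gamma_i,\eta\rangle>0$. Then $\mathrm{JK}^\eta_\xi(1/\gamma_1\cdots\gamma_r)$ is $1/|\det(\gamma_1,\dots,\gamma_r)|$ if $\xi\in\operatorname{Cone}(\gamma_1,\dots,\gamma_r)$, and $0$ otherwise.

Determinants are taken in a basis of the character lattice. By uniqueness, the residue is compatible with enlarging $\Gamma$ and depends only on the chambers of $\eta$ and $\xi$. Uniqueness also gives:

* **(R3)** $\mathrm{JK}^\eta_\xi=0$ if $\xi$ is outside the closed cone spanned by the $\eta$-positive elements of $\pm\Gamma$. In particular this holds if $\langle\xi,\eta\rangle<0$.

Our last hypothesis concerns $\Gamma$ and a perturbation $\epsilon\in\mathfrak t^\vee_{\mathbb Q}$.

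* **(H3)** $\eta$ is $\Gamma$-generic, and so is $\mu(F)+s\epsilon$ for all $F$ and all $0<s\le1$.

### The theorems

**Theorem 1** ([OnT, Theorems 9.2 and 11.1]). *Suppose $X$ carries either*

*(a) a $G$-equivariant perfect obstruction theory, or*

*(b) a $G$-equivariant oriented $(-2)$-shifted symplectic enhancement, with $X$ quasi-projective in the strong sense, so that the resolution property holds.*

*Let $\Gamma$ be the set of weights of the virtual normal bundles $N_F^{\rm vir}$, and assume (H1)–(H3). Let $\alpha\in H_G^*(X)$ induce $\alpha_0\in H^*(X/\!/G)$. Then in case (a)*

$$\int_{[X/\!/G]^{\rm vir}}\alpha_0=\frac1{|W|}\sum_{\langle\mu(F),\eta\rangle>0}\mathrm{JK}^\eta_{\mu(F)+\epsilon}\left(e\int_{[F]^{\rm vir}}\frac{\alpha|_F}{e^T(N_F^{\rm vir})}\right).$$

*In case (b) the same holds with $\sqrt e^{\,T}(N_F^{\rm vir})$ in the denominator.*

Write $H^G_*$ for equivariant Borel–Moore homology [EG1]. It receives the cycle map from equivariant Chow groups. It has proper pushforward, restriction to open sets and restriction to subgroups, and these commute. For $c\in H^G_*(X)$, let $\int_{X/\!/G}c$ be the degree of the component of $c|_{X^{ss}_G}$ in
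$$H^G_{2\dim G}(X_G^{ss})=H_0(X/\!/G).$$

**Theorem 2.** *Assume (H1)–(H3). Let $c\in H^G_*(X)$, and suppose that*

$$c=\sum_F i_{F*}c_F\quad\text{in }H_*^T(X)\otimes_S\operatorname{Frac}S,\tag{1}$$

*where $c_F\in H^T_*(F)[\Gamma^{-1}]$. Then*

$$\int_{X/\!/G}c=\frac1{|W|}\sum_{\langle\mu(F),\eta\rangle>0}\mathrm{JK}^\eta_{\mu(F)+\epsilon}\left(e\int_Fc_F\right).$$

**Proof of Theorem 1 from Theorem 2.** Take $c=\alpha\cap[X]^{\rm vir}$. The ordinary virtual localisation formula states that, after inverting the nonzero characters,
$$[X]^{\rm vir}=\sum_F i_{F*}\frac{[F]^{\rm vir}}{e^T(N_F^{\rm vir})}$$
in case (a) [GP, AKLPR], and likewise with $\sqrt e^{\,T}$ in case (b) [OhT, Theorem 7.1; P]. Capping with $\alpha$ gives (1).

It remains to recall why $[X]^{\rm vir}|_{X_G^{ss}}$ is the virtual class of $Q=X/\!/G$. In case (a), write the virtual tangent complex locally as $E_0\to E_1$. In case (b), write it globally as a self-dual complex $E_0\to E_1\to E_0^\vee$, with $E_1$ an oriented orthogonal bundle. The intrinsic normal cone $\mathfrak C_X$ embeds in $[E_1/E_0]$. In case (a), the virtual class is its intersection with the zero section. In case (b), it is the square root Gysin map applied to its preimage in $E_1$.

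On $X^{ss}_G$ the action defines a subbundle $\mathfrak g\subset E_0$. The obstruction theory of $Q$ is obtained by replacing $E_0$ with $E_0/\mathfrak g$, keeping $E_1$, and descending. (In case (b) this is the oriented obstruction theory of the shifted symplectic reduction.) The map $\pi:X_G^{ss}\to Q$ is smooth, so by [BF, Proposition 3.14] the cone $\mathfrak C_{X^{ss}_G}$ is the preimage of $\pi^*\mathfrak C_Q$ under the globally defined smooth map
$$[E_1/E_0]\longrightarrow[E_1/(E_0/\mathfrak g)].$$
The two constructions therefore give the same equivariant class. ∎

## 3. A map to projective space

Replacing $(L,\epsilon)$ by $(L^k,k\epsilon)$ changes neither side of Theorem 2, so we do this freely.

For a $G$-representation $V$, let $\mathbb P=\mathbb P(V)$ be its space of lines. Choose homogeneous coordinates $x_i\in V^\vee$ that are $T$-eigenvectors, with weights $\mu_i$. Let $U\subset\mathbb P$ be the open set where some coordinate of height $\ge0$ is nonzero.

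**Lemma 3.** *After replacing $L$ by a power, there is a $G$-equivariant locally closed embedding $Y\subset\mathbb P$ such that the induced map $f:X\to\mathbb P$ satisfies:*

1. *$f^*\mathcal O(1)=L$, and $f^{-1}(\mathbb P_H^{ss})=X_H^{ss}$ for $H=T,G$;*
2. *$Y\cap U$ is closed in $U$, so that $f$ is proper over $U$.*

*Proof.* We may assume that $L$ descends to $Y$ and is very ample relative to $\operatorname{Spec}A$, where $A=H^0(\mathcal O_Y)$. We may also assume that each $X^{ss}_H$ is covered by the nonvanishing loci of finitely many $H$-invariant sections of $L$. Choose eigenvectors $a_1,\dots,a_n$ generating the algebra $A$, and finitely many eigenvectors $s_i$ generating the $A$-module $H^0(L)$.

We claim that there are finitely many sections $m_k$ such that every eigensection of height $\ge0$ agrees pointwise with a linear combination of them. It suffices to consider monomials $a_1^{d_1}\cdots a_n^{d_n}s_i$ of height $\ge0$. They vanish off $Y^+$, so we may compare them on $Y^+$. If $a_j$ has height $w$, then $a_j(\eta(t)y)=t^{-w}a_j(y)$. By (H2):

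* if $w>0$, then $a_j$ vanishes on $Y^+$;
* if $w=0$, then $a_j$ takes finitely many values on $Y^+$, so it satisfies a monic polynomial there.

So we may bound the exponents of the generators of height $\ge0$. The remaining exponents are then bounded because the total height is $\ge0$. This proves the claim.

Let $V^\vee\subset H^0(L)$ be a finite-dimensional $G$-submodule containing the invariant sections chosen above and all $s_i$, $a_js_i$ and $a_jm_k$. Then statement 1 holds, and $Y$ is closed in $\mathbb P\times\mathbb A^n$.

Over $\{s_i\ne0\}\subset\mathbb P$, the scheme $Y$ lies in the graph of the morphism $(a_js_i/s_i)_j$ to $\mathbb A^n$. Hence $Y\to\mathbb P$ is a locally closed embedding. If $x$ is a coordinate of height $\ge0$, then each $a_jx$ agrees pointwise with an element of $V^\vee$. So over $\{x\ne0\}$ the set $Y$ is again a closed subset of a graph. This gives statement 2. ∎

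Recall the Hilbert–Mumford criterion on $\mathbb P$ [MFK]. A point $y$ is $T$-semistable if and only if $0$ lies in the polytope
$$\Delta(y)=\operatorname{conv}\{\mu_i:x_i(y)\ne0\},$$
and $T$-stable if and only if $0$ lies in its interior. It is $G$-stable if and only if all its $G$-translates are $T$-stable.

In particular $\mathbb P_G^{ss}\subset\mathbb P_T^{ss}\subset U$, so $Y_H:=Y\cap\mathbb P_H^{ss}$ is closed in $\mathbb P^{ss}_H$. By (H1), all $T$-orbits in $Y_T$ have dimension $r$, so they are closed in $\mathbb P^{ss}_T$. Thus the points of $Y_T$ are $T$-stable in $\mathbb P$, and hence those of $Y_G$ are $G$-stable. So both quotients $X/\!/H$ are proper Deligne–Mumford stacks.

The components of $\mathbb P^T$ are the subspaces $\mathbb P_\mu=\{x_i=0\text{ whenever }\mu_i\ne\mu\}$, and $f(F)\subset\mathbb P_{\mu(F)}$. If $\mu$ has height $\ge0$ then $\mathbb P_\mu\subset U$, so every $F$ with $\mu(F)=\mu$ is proper. Otherwise $\mathbb P_\mu\cap U=\emptyset$.

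## 4. The formula on projective space

Let $h=c_1^T(\mathcal O(1))$, so that $H_*^T(\mathbb P)=S[h]\cdot[\mathbb P]$. For a set $I$ of indices, put $\mathbb P_I=\{x_j=0\text{ for }j\notin I\}$. Then

$$(h-\mu_i)[\mathbb P_I]=[\mathbb P_{I\setminus i}]\qquad(i\in I).\tag{2}$$

Let $N_\mu$ be the normal bundle of $\mathbb P_\mu$. Define the local term of $c\in H^T_*(\mathbb P)$ by
$$\ell_\mu(c)=\int_{\mathbb P_\mu}\frac{c|_{\mathbb P_\mu}}{e^T(N_\mu)}.$$
Since $e^T(N_\mu)=\prod_{\mu_j\ne\mu}(h-\mu_j)$, for $P\in S[h]$ we have

$$\ell_\mu\big(P\,[\mathbb P_I]\big)=\operatorname{Res}_{h=\mu}\frac{P}{\prod_{i\in I}(h-\mu_i)}.\tag{3}$$

For $\delta\in\mathfrak t^\vee_{\mathbb Q}$, let $\mathbb P^\delta=\{y:0\in\Delta(y)+\delta\}$. This is the semistable locus for $\mathcal O(1)$ twisted by $\delta$.

**Proposition 4.** *Suppose $\eta'\in\mathfrak t_{\mathbb Q}$ and all $\mu_i+\delta$ are generic for the set of nonzero differences $\mu_i-\mu_j$. Then $[\mathbb P^\delta/T]$ is a proper Deligne–Mumford stack, and for all $c\in H_*^T(\mathbb P)$,*

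$$\int_{[\mathbb P^\delta/T]}c=\sum_\mu\mathrm{JK}^{\eta'}_{\mu+\delta}\,\ell_\mu(c).$$

*Proof.* Call $I$ *degenerate* if the differences $\mu_i-\mu_j$ with $i,j\in I$ do not span $\mathfrak t^\vee_{\mathbb Q}$. In that case genericity says that $0$ is not in the affine span of $\{\mu_i+\delta\}_{i\in I}$. Hence $0$ is never on the boundary of $\Delta(y)+\delta$, which gives the first assertion.

It suffices to treat $c=P[\mathbb P_I]$ with $P$ homogeneous. We use induction on $|I|$.

If $I$ is degenerate, the left side vanishes because $\mathbb P_I\cap\mathbb P^\delta=\emptyset$. The right side vanishes by (3) and (R1).

If $I$ is nondegenerate, the forms $h-\mu_i$ with $i\in I$ span all linear forms in $S[h]$. So if $\deg P>0$, then (2) reduces us to smaller sets $I$. If $P=1$, both sides vanish for degree reasons unless $|I|=r+1$.

There remains $c=[\mathbb P_I]$ with $I=\{0,\dots,r\}$ and $\mu_0,\dots,\mu_r$ the vertices of a simplex. Number them so that $\langle\mu_0,\eta'\rangle>\dots>\langle\mu_r,\eta'\rangle$. The number $D=|\det(\mu_i-\mu_j)_{j\ne i}|$ does not depend on $i$. Write $0=\sum_j b_j(\mu_j+\delta)$ with $\sum_j b_j=1$. Then

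$$\mu_i+\delta=\sum_{j\ne i}b_j(\mu_i-\mu_j),\tag{4}$$

and all $b_j\ne0$ by genericity. For $0\le i\le r+1$, set $A_i=1$ if $b_j<0$ for all $j<i$ and $b_j>0$ for all $j\ge i$. Set $A_i=0$ otherwise. Note that $A_{r+1}=0$.

If $A_0=0$, then $\mathbb P_I\cap\mathbb P^\delta$ is empty. If $A_0=1$, it is the open torus of $\mathbb P_I$, a single $T$-orbit with stabiliser of order $D$. So the left side is $A_0/D$.

By (3), the local term at $\mu_i$ is $1/\prod_{j\ne i}(\mu_i-\mu_j)$. Exactly the $i$ factors with $j<i$ are negative on $\eta'$. By (R2) and (4), its residue is $(-1)^i/D$ if $b_j<0$ for $j<i$ and $b_j>0$ for $j>i$, and is zero otherwise. Hence the right side is

$$\frac1D\sum_{i=0}^r(-1)^i(A_i+A_{i+1})=\frac{A_0}D.\qquad∎$$

## 5. The formula for a torus

We show that every $c\in H^T_*(X)$ satisfying (1) obeys

$$\int_{X/\!/T}c=\sum_{\langle\mu(F),\eta\rangle>0}\mathrm{JK}^\eta_{\mu(F)+\epsilon}\int_Fc_F.\tag{5}$$

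Take $f:X\to\mathbb P$ from Lemma 3. Choose $s>0$ small, then $\delta$ close to $s\epsilon$ and $\eta'$ close to $\eta$. Choose them so that $\eta'$ and all $\mu_i+\delta$ are generic for $\Gamma$ together with the nonzero $\mu_i-\mu_j$. We may assume:

* (i) $\mathrm{JK}^{\eta'}_{\mu(F)+\delta}=\mathrm{JK}^\eta_{\mu(F)+\epsilon}$ on $S[\Gamma^{-1}]$ for all $F$. This follows from (H3).
* (ii) $\langle\mu_i+\delta,\eta'\rangle<0$ whenever $\mu_i$ has negative height. In particular $\mathbb P^\delta\subset U$.
* (iii) $f^{-1}(\mathbb P^\delta)=X_T^{ss}$. Indeed, each of the finitely many polytopes $\Delta(y)$ with $y\in Y$ either misses $0$ or contains it in its interior.

Since $f$ is proper over $U$, we can form $f_*(c|_{f^{-1}U})\in H^T_*(U)$. Now $U$ is a vector bundle over a projective subspace, so $H^T_*(U)=S[h]\cdot[U]$. Hence this class extends to some $\bar c\in H^T_*(\mathbb P)$. By (ii), (iii) and Proposition 4,

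$$\int_{X/\!/T}c=\int_{[\mathbb P^\delta/T]}\bar c=\sum_\mu\mathrm{JK}^{\eta'}_{\mu+\delta}\,\ell_\mu(\bar c).$$

The terms where $\mu$ has negative height vanish by (ii) and (R3). For the others, $\mathbb P_\mu\subset U$. Push (1) forward over $U$ and restrict to $\mathbb P_\mu$. The self-intersection formula gives

$$\ell_\mu(\bar c)=\sum_{\mu(F)=\mu}\int_Fc_F.\tag{6}$$

With (i), this proves (5) up to the terms where $\mu(F)$ has height zero.

For such a term, $\mu(F)\ne0$ by (H1). So $\mu(F)$ lies outside the closed cone in (R3), and so does $\mu(F)+s\epsilon$ for small $s$. By (H3) and (R3), the term vanishes. This proves (5). ∎

*Remark.* Hypothesis (1) was used only through (6). That is an identity of rational functions, so it can be checked on generic one-parameter subgroups. Thus Theorem 1 needs virtual localisation only for $\mathbb C^*$-actions.

## 6. From the torus to the group

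Theorem 2 follows by applying (5) to $e\cap c$ and using the next result.

**Proposition 5.** *For every $c\in H^G_*(X)$,*
$$\int_{X/\!/T}e\cap c=|W|\int_{X/\!/G}c.$$

*Proof.* Pushing forward to the coarse space changes neither side, so assume $X=Y\subset\mathbb P(V)$. We may also assume that $c$ has degree $2\dim G$.

*Step 1: a section.* Give $V$ a Hermitian norm invariant under a maximal compact subgroup of $G$ containing that of $T$. For a $T$-stable vector $v$, put
$$\phi(v)=\min_{t\in T}\log\|tv\|^2.$$
As a function of $a=\log|t|\in\mathfrak t_{\mathbb R}$, the quantity $\|tv\|^2=\sum_\mu\|v_\mu\|^2\exp(-2\langle\mu,a\rangle)$ is proper with positive definite Hessian. So $\phi$ is smooth, by the implicit function theorem. It is $T$-invariant, and rescaling $v$ changes it by a constant.

Let $E$ be the bundle on $Y/\!/T$ associated with $\mathfrak g/\mathfrak t$. Its Euler class is $e$. The formula
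$$\sigma([v])(\zeta)=d\phi_v(\zeta v),\qquad\zeta\in\mathfrak g/\mathfrak t,$$
defines a continuous section of the real dual of $E$. Using a metric, we regard $\sigma$ as a section of $E$.

*Step 2: its zeros are $G$-semistable.* Suppose $\sigma([v])=0$, and take $v$ of minimal norm in its $T$-orbit. The function $\log\|\cdot\|^2-\phi$ is nonnegative and vanishes at $v$, so its differential vanishes there. Hence $v$ is a critical point of the norm on $Gv$. By Kempf–Ness [KN], such a critical point is a minimum. So $0\notin\overline{Gv}$, which means $[v]\in Y_G$.

The zero set of $\sigma$ is thus a compact subset of the open substack $[Y_G/T]\subset Y/\!/T$. So $\sigma$ refines $e$ to a compactly supported class $e_\sigma\in H_c^*([Y_G/T])$, and
$$\int_{Y/\!/T}e\cap c=\langle e_\sigma,\,c|_{Y_G}\rangle.$$

*Step 3: one orbit.* Both sides of the proposition are now linear functions of $c|_{Y_G}\in H_0(Y/\!/G)$. As $Y/\!/G$ is compact, this group is spanned by classes of points. These are the classes $o_*[G]$, of degree $1$, where $o:G\to Y_G$ is the orbit map of a point $[v]\in Y_G$. So it suffices to show that
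$$\int_{T\backslash G}o^*e_\sigma=|W|.$$

The bundle $o^*E$ is the tangent bundle of $T\backslash G$, and $o^*\sigma$ is the gradient of $\Phi(Tg)=\phi(gv)$. Since $v$ is $G$-stable, the map $g\mapsto gv$ from $G$ to $V$ is proper and misses $0$. So every sublevel set $\{\Phi\le C\}$ is compact. The critical set of $\Phi$ is compact too, because $o$ is proper.

For large $C$, therefore, $\{\Phi\le C\}$ contains all the critical points and is a deformation retract of $T\backslash G$. The gradient points outwards along its boundary. By the Poincaré–Hopf theorem, the integral is $\chi(T\backslash G)=|W|$. ∎

This completes the proofs of Theorems 1 and 2.

## 7. K-theory

Write $K_0^G$ for the rational Grothendieck group of equivariant coherent sheaves. Let $g$ be a rational function on $T$ whose denominator is a product of factors $1-t^\gamma$ with $\gamma\in\Gamma$. Its toric residue is
$$\mathrm{TJK}^\eta_\xi(g)=\sum_{p\in T}\mathrm{JK}^\eta_\xi\big(g(p\exp u)\big),$$
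where we expand at $u=0$ in $\mathfrak t$ and take the residue of the part of degree $-r$. By (R1), only finitely many $p$ contribute. As in [OnT], in the fixed point terms we replace $T$ by a finite cover if necessary, so that all weights are integral.

**Theorem 6.** *Assume (H1)–(H3), with $G$ connected. Let $c\in K_0^G(X)$, and suppose that $c=\sum_Fi_{F*}c_F$ over the function field of $T$, where $c_F\in K_0^T(F)[(1-t^\gamma)^{-1}:\gamma\in\Gamma]$. Put $\lambda=\sum_i(-1)^i\Lambda^i(\mathfrak g/\mathfrak t)^\vee$. Then*

$$\chi(X/\!/G,c)=\frac1{|W|}\sum_{\langle\mu(F),\eta\rangle>0}\mathrm{TJK}^\eta_{\mu(F)+\epsilon}\big(\lambda\cdot\chi_T(F,c_F)\big).$$

*Proof.* *Reduction to $T$.* This step follows [AO, Appendix A] and [OnT]. Push a $G$-equivariant coherent sheaf forward from $X$ to $Y$, and extend it to an equivariant coherent sheaf $\mathcal F$ on the closure $\overline Y\subset\mathbb P$. By Lemma 3, $\overline Y$ and $Y$ have the same semistable loci.

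Let $M_n=H^0(\mathcal F(n))$. For $H=T,G$, the module $\bigoplus_nM_n^H$ is finitely generated over the ring of invariants. It defines the invariant direct image of $\mathcal F$ on the projective scheme $Y_H/H$. So for $n$ large and divisible, $\dim M_n^H$ is a polynomial in $n$ with constant term $\chi(Y/\!/H,\mathcal F)$. For $H=T$ the same applies to $\mathcal F\otimes\Lambda^i(\mathfrak g/\mathfrak t)^\vee$.

Weyl's integration formula says that $|W|\dim M_n^G=\dim(\lambda\otimes M_n)^T$. Taking constant terms gives
$$|W|\,\chi(X/\!/G,c)=\chi(X/\!/T,\lambda c).$$
The right side is unchanged by passing to a finite cover of $T$. So we may assume $G=T$.

*Projective space.* Take $\eta'$ and $\delta$ as in Proposition 4. For $\bar c\in K_0^T(\mathbb P)$, put $\ell^K_\mu(\bar c)=\chi_T(\mathbb P_\mu,\bar c/\Lambda^\bullet N_\mu^\vee)$. For $p\in T$, let $Z_p\subset\mathbb P$ be its fixed locus. Kawasaki's Riemann–Roch theorem ([Ka]; see [E, §4.2] for torus quotients) states that

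$$\chi([\mathbb P^\delta/T],\bar c)=\sum_{p\in T}\int_{[(Z_p\cap\mathbb P^\delta)/T]}\kappa_p,\qquad\kappa_p=\frac{\operatorname{ch}_p(\bar c)\operatorname{Td}(Z_p)}{\operatorname{ch}_p(\Lambda^\bullet N^\vee_{Z_p/\mathbb P})}.$$

Here $\operatorname{ch}_p$ is the equivariant Chern character with each $p$-eigenbundle weighted by its eigenvalue.

The components of $Z_p$ are projective spaces, so Proposition 4 applies to each of them. The identity $\operatorname{Td}(N)/e^T(N)=1/\operatorname{ch}(\Lambda^\bullet N^\vee)$ for $N=N_{\mathbb P_\mu/Z_p}$, followed by Hirzebruch–Riemann–Roch on $\mathbb P_\mu$, gives

$$\ell_\mu(\kappa_p)=\int_{\mathbb P_\mu}\frac{\operatorname{ch}_p(\bar c)\operatorname{Td}(\mathbb P_\mu)}{\operatorname{ch}_p(\Lambda^\bullet N_\mu^\vee)}=\ell^K_\mu(\bar c)(p\exp u).$$

Summing over $p$, we obtain the analogue of Proposition 4:
$$\chi([\mathbb P^\delta/T],\bar c)=\sum_\mu\mathrm{TJK}^{\eta'}_{\mu+\delta}\,\ell_\mu^K(\bar c).$$

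*Pushforward.* Now §5 applies word for word. Equivariant coherent sheaves extend from $U$ to $\mathbb P$, and the self-intersection formula holds in $K$-theory. Property (R3) and the dependence only on chambers pass from $\mathrm{JK}$ to $\mathrm{TJK}$. ∎

To recover [OnT, Theorem 12.4], let $\mathcal V\in K^0_G(X)$. Take $c=\mathcal V\otimes\mathcal O_X^{\rm vir}$ in case (a), and $c=\mathcal V\otimes\widehat{\mathcal O}_X^{\rm vir}$ in case (b). Virtual localisation in $K$-theory ([Q, Theorem 3.3], [KS], [OhT, Theorem 7.3]) gives the required decomposition, with
$$c_F=\frac{\mathcal V|_F\otimes\mathcal O_F^{\rm vir}}{\Lambda^\bullet(N_F^{\rm vir})^\vee}\qquad\text{or}\qquad c_F=\frac{\mathcal V|_F\otimes\widehat{\mathcal O}_F^{\rm vir}}{\sqrt{\mathfrak e^T}(N_F^{\rm vir})}$$
respectively. The comparison of cones in §2 shows that the virtual structure sheaf of $X$ descends to that of $X/\!/G$.

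Two conventions here are also implicit in [OnT, §12]. First, $G$ is connected, as Weyl's formula requires. Second, the square roots of line bundles in $\widehat{\mathcal O}^{\rm vir}_X$ are taken equivariantly, and the quotient carries their descents. Neither convention is needed for Theorems 1 and 2.
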